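# Integer Spin-Nematic Skyrmions in Cold Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raman beams that transfer $n$ units of orbital angular momentum create vortices in the spin-nematic vector of a spin-1 condensate. The coreless vortices were reported to have a quantized skyrmion number only when the quadratic Zeeman energy $q$ vanishes, and then to cover half of the Bloch sphere. Here we determine their skyrmion number exactly and find the opposite: it is an integer for generic $q$ and is not quantized at $q=0$. We then prove that a two-photon detuning $\delta$ opens a new ground-state phase inside the wedge $0<q<|\delta|$, where the texture wraps the whole sphere exactly $n$ times. This phase exists for every $n$ and every strength of the density repulsion. It survives weak spin exchange and weak breaking of the rotational symmetry. At fixed angular momentum, integer skyrmions minimize the energy even on resonance, and they can have any radius.

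---

*Introduction —* A spin-1 atom has a nematic tensor as well as a spin vector, and either can form topological textures [1]. Laguerre-Gaussian Raman beams offer a way to place such textures in the ground state, because they tie the internal state to the orbital angular momentum (OAM). This coupling was predicted to produce half-skyrmions [2,3] and has since been realized in the laboratory [4,5]; see Ref. [6] for a review. Textures that cover the full sphere are known from Raman imprinting [7] and from rotating condensates [8].

Couplings of the nematic tensor to linear momentum have also been proposed [9,10]. Chen, Zhang and Pu [11] coupled it to the OAM and found spin-nematic vortex ground states. They worked at zero detuning, with two units of OAM transfer and weak interactions. They assigned the coreless vortices a skyrmion number $\mp1$ at $q=0$ and concluded that quantization is lost at finite $q$. On that account the topological number requires fine tuning.

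In this work we remove the fine tuning. We obtain the exact skyrmion number at finite $q$ and $\delta$, correct its value at $q=0$, and prove that the same Hamiltonian has ground states of integer charge $n$ on an open set of parameters. All results are analytic and hold in the two-dimensional Gross-Pitaevskii theory. The proofs are in the Supplemental Materials (SM).

*Spin nematic and OAM coupling —* In trap units the single-particle Hamiltonian is

$$H_0=h+\delta S_z+qS_z^2+\Omega(r)\left[e^{in\phi}|0\rangle\big(\langle1|+\langle-1|\big)+\text{h.c.}\right],\qquad h=\tfrac12(-\nabla^2+r^2). \tag{1}$$

Here $n\ge1$, and $\Omega$ is $r^n$ times a smooth positive function of $r^2$ and decays faster than any power. The standard example is

$$\Omega=2\Omega_0(r/w)^ne^{-2r^2/w^2}, \tag{2}$$

which for $n=2$ is the model of Ref. [11]. We write $g=\sqrt2\,\Omega$. A ground state minimizes

$$E[\Psi]=\langle\Psi|H_0|\Psi\rangle+\frac12\int d^2r\,\big(c_0\rho^2+c_2|\Psi^\dagger\mathbf S\Psi|^2\big),\qquad \rho=|\Psi|^2, \tag{3}$$

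over all normalized $\Psi$. The repulsion $c_0\ge0$ is arbitrary, and $c_2=0$ except in Result 4. Uniqueness always means uniqueness up to a phase.

The spin-nematic vector of Ref. [11] is $\boldsymbol{\mathcal Q}=(\mathcal S_x,\,2\mathcal N_{yz},\,\mathcal N_{yy}-\mathcal N_{zz})$. With $\psi_B=(\psi_1+\psi_{-1})/\sqrt2$, it reads

$$\mathcal Q_1+i\mathcal Q_2=2\psi_0\psi_B^*/\rho,\qquad \mathcal Q_3=(|\psi_0|^2-|\psi_B|^2)/\rho .$$

The skyrmion number of $\hat{\boldsymbol{\mathcal Q}}=\boldsymbol{\mathcal Q}/|\boldsymbol{\mathcal Q}|$ is

$$\mathcal W=\frac1{4\pi}\int dr\,d\phi\;\hat{\boldsymbol{\mathcal Q}}\cdot(\partial_r\hat{\boldsymbol{\mathcal Q}}\times\partial_\phi\hat{\boldsymbol{\mathcal Q}}). \tag{4}$$

Its overall sign is a matter of orientation, so we compare only magnitudes with Ref. [11].

*Circular states —* The quasi-OAM $L=-i\partial_\phi+nS_z^2$ is conserved when $c_2=0$. In each sector $L=l$ the energy has a unique minimizer,

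$$\Psi_l=e^{il\phi}\big(a_+e^{-in\phi},\,-Z,\,a_-e^{-in\phi}\big)^T, \tag{5}$$

with radial amplitudes $a_\pm,Z>0$ for $r>0$. We call these the circular states, and define $Y=(a_-+a_+)/\sqrt2$ and $X=(a_--a_+)/\sqrt2$.

Since $\mathcal Q_1+i\mathcal Q_2=-2YZe^{in\phi}/\rho$, the transverse part of $\boldsymbol{\mathcal Q}$ winds $n$ times on every circle about the axis, for all $q$, $\delta$ and $c_0$. Also $|\boldsymbol{\mathcal Q}|\ge1/2$, so the normalization in Eq. (4) is harmless. With $t=Y/Z$, that integral reduces to

$$\mathcal W=n\left[\frac{t^2}{1+t^2}\right]_{r=0}^{r=\infty}. \tag{6}$$

This boundary formula is familiar for optical beams, whose mode profiles are prescribed [12,13]. Here the two boundary values must be extracted from coupled nonlinear equations.

*Spin-nematic skyrmions —* We prove that

$$t\propto r^{|l-n|-|l|}\quad(r\to0),\qquad t\propto r^{|\delta|-q}\quad(r\to\infty), \tag{7}$$

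with strictly positive prefactors. Inserting these into Eq. (6) gives the charge.

**Result 1.** *For every beam profile, every $c_0\ge0$, $l\ne n/2$ and $q\ne|\delta|$, the state $\Psi_l$ has*

$$\mathcal W=\frac n2\Big[\operatorname{sgn}(n-2l)+\operatorname{sgn}(|\delta|-q)\Big]\in\{0,\pm n\}. \tag{8}$$

*If $l=n/2$ or $q=|\delta|$, then $|\mathcal W|<n$.*

The point $q=\delta=0$ is thus one of the exceptional points. Reference [11] took $t(\infty)=1$ there, on the ground that the centrifugal term dies out at large $r$. The Raman coupling dies out faster, however, and the texture freezes before it reaches the equator.

**Result 2.** *(a) At $q=\delta=0$, every $\Psi_l$ with $l\neq n/2$ has $0<|\mathcal W|<n/2$.*

*(b) At $\delta=0$ and $q\ne0$, a circular ground state with $l\ne n/2$ stays in one open hemisphere and has $\mathcal W=0$.*

*(c) A circular ground state can have $|\mathcal W|=n$ only in the wedge $0<q<|\delta|$.*

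For $n=2$, part (a) says that $|\mathcal W|$ is strictly below the reported value 1. A heuristic estimate, not used in any proof, suggests why the deficit is easy to miss. For wide beams the tail obeys $rt'\approx g(1-t^2)$. This gives $|\mathcal W|\approx1-\operatorname{sech}(\sqrt2\,\Omega_0)$, about $0.99$ at $\Omega_0=4$.

*Many-body ground states —* Part (c) shows where to look, since the wedge closes exactly at $\delta=0$. Inside it, the lowest bare level is $m=1$ or $m=-1$, and this level controls the tail. The level $m=0$ is dressed by both of its neighbors and can still control the core. Equation (8) then gives $\mathcal W=n$.

Let $e_l[U]$ be the lowest eigenvalue of $H_0+U(r)$ in sector $l$, and let $\rho_l$ be the density of $\Psi_l$. We use two conditions:

$$e_l[c_0\rho_0]>e_0[c_0\rho_0]\quad\text{for }0<l<n,\ \text{at }q=\delta=0; \tag{9}$$

$$n=1,\qquad\text{or}\qquad \sup_r r^2g(r)<G_n=\tfrac14\sqrt{(n^2-1)(2n-1)} . \tag{10}$$

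For $n=2$ and $c_0=0$, condition (9) describes the first-order line between phases I and III of Ref. [11]. Condition (10) is explicit, and it implies (9) for every $c_0$.

**Result 3.** *For each fixed $c_0\ge0$, the following hold.*

*(a) Under (9), there are $K,\delta_0>0$ such that $\Psi_0$ is the unique ground state, with $\mathcal W=n$, whenever*

$$0<|\delta|<\delta_0,\qquad K\delta^2<q<|\delta| . \tag{11}$$

*(b) Under (10), every $\delta\ne0$ has a threshold $q_*<|\delta|$ such that $\Psi_0$ is the unique ground state for all $q>q_*$. It has $\mathcal W=n$ for $q_*<q<|\delta|$ and $\mathcal W=0$ for $q>|\delta|$.*

*(c) Let $g$ attain its maximum $g_*$ at a single radius. Let $\sigma=\langle S_z^2\rangle$ in the lowest eigenvector of $\delta S_z+qS_z^2+g_*S_x$, and suppose that a unique integer $l_*$ is nearest to $n\sigma$. If $(\Omega,\delta,q)$ are multiplied by a sufficiently large common factor, the unique ground state is $\Psi_{l_*}$. For odd $n$ it has $\mathcal W=n$ exactly when*

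$$|\delta|\sin2\alpha_*<q<|\delta|,\qquad\text{where}\quad g_*\sin\alpha_*=|\delta|\cos2\alpha_*,\quad 0<\alpha_*<\pi/4 . \tag{12}$$

By (a), a detuning splits the I–III line of Ref. [11] and inserts a skyrmion phase of charge 2. At small $\delta$ this phase fills the wedge, apart from a sliver of width $O(\delta^2)$. By (b), the phase exists for every $n$ and every repulsion. By (c), strong fields produce all $n+1$ phases $l=0,\dots,n$, and for odd $n$ the skyrmion window is explicit. At $g_*=|\delta|$ it is $\sqrt3|\delta|/2<q<|\delta|$.

Spin exchange does not conserve $L$, so for $c_2\ne0$ the ground state need not be circular. We then define $\mathcal W$ as the degree of $\hat{\boldsymbol{\mathcal Q}}$ on the plane with infinity added. This agrees with Eq. (4) for the circular skyrmions.

**Result 4.** *Suppose that $\Psi_0$ is the unique ground state at a point with $c_2=0$ and $0<q<|\delta|$. Change $q,\delta,c_0,c_2$ by sufficiently small amounts. Also add to $H_0$ a sufficiently small multiple of any smooth Hermitian matrix field that decays faster than every power, with no symmetry assumed. Then every ground state has $\boldsymbol{\mathcal Q}\neq0$ everywhere, $\hat{\boldsymbol{\mathcal Q}}\to(0,0,-1)$ uniformly at infinity, and $\mathcal W=n$.*

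Conservation of $L$ gives a second route to integer skyrmions, and this one needs no detuning. By Eq. (8), $\Psi_0$ has charge $n$ for all $q<|\delta|$, even where it is not the ground state.

**Result 5.** *In each of the following cases, $\Psi_0$ has $\mathcal W=n$ and is the unique minimizer of $E$ among all states with $\langle L\rangle=0$, circular or not.*

*(a) The coupling obeys $g\le g_1+\kappa r^2$ with $0\le\kappa<1/2$, and*

$$(n+1)\left(1-\nu+g_1+\frac{c_0}{\pi}\right)-n\nu<q-|\delta|<0,\qquad\nu=\sqrt{1-2\kappa}. \tag{13}$$

*(b) The beams are those of Eq. (2) with $1+2/w^2>\sqrt{n+1}$, and $\delta=c_0=0$. The ratio $(q+n)/\Omega_0$ is fixed and $\Omega_0$ is sufficiently small.*

*In case (b), as $\Omega_0\to0$ the state tends to the Belavin-Polyakov profile [14] $t=(r/R)^n$. Every radius $R>0$ occurs for some value of the ratio.*

As an example, take $n=2$, $c_0=1$, $\delta=0$ and $\Omega_0=0.02w^2$. Then Eq. (13) holds throughout $-0.75<q<0$.

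*Experimental observation —* The skyrmion phase needs only the beams of Ref. [11] and a nonzero detuning. As noted there, $\boldsymbol{\mathcal Q}$ can be imaged by combining spin-sensitive imaging [15] with spin-nematic rotations [16].

There is one practical limitation. When $|\delta|-q$ is small, the power law in Eq. (7) is slow, and the texture completes its wrapping in the dilute tail. Result 5(b) avoids this, since it can place the skyrmion well inside the cloud. To reach that branch, one would prepare $\Psi_0$ at $q>0$ and then lower $q$ at fixed $L$. Persistence of an OAM branch past a transition has been seen as hysteresis in a related experiment [5].

*Summary —* We have determined the skyrmion number of spin-nematic vortices at finite Zeeman energy, detuning and repulsion. The half-sphere value is never attained at $q=\delta=0$. A detuning opens a ground-state phase of exactly integer charge $n$, which needs neither fine tuning nor exact rotational symmetry. We have not estimated the constants in Eq. (11) or the allowed size of $c_2$, and strong spin exchange remains open.

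### References

1. Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).
2. M. DeMarco and H. Pu, Phys. Rev. A **91**, 033630 (2015).
3. Y.-X. Hu, C. Miniatura, and B. Grémaud, arXiv:1410.8634.
4. H.-R. Chen *et al.*, Phys. Rev. Lett. **121**, 113204 (2018).
5. D. Zhang *et al.*, Phys. Rev. Lett. **122**, 110402 (2019).
6. S.-G. Peng *et al.*, arXiv:2209.07051.
7. L. S. Leslie *et al.*, Phys. Rev. Lett. **103**, 250401 (2009).
8. T. Mizushima, K. Machida, and T. Kita, Phys. Rev. Lett. **89**, 030401 (2002).
9. X.-W. Luo, K. Sun, and C. Zhang, Phys. Rev. Lett. **119**, 193001 (2017).
10. D. Lao, C. Raman, and C. A. R. Sá de Melo, arXiv:1904.01635.
11. L. Chen, Y. Zhang, and H. Pu, *Spin-Nematic Vortex States in Cold Atoms*, arXiv:2005.08498.
12. S. Gao *et al.*, arXiv:1906.05333.
13. L. E. Lara Rosales, M. F. Ferrer-Garcia, and B. M. Rodríguez-Lara, arXiv:2611.38424.
14. A. A. Belavin and A. M. Polyakov, JETP Lett. **22**, 245 (1975).
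15. J. M. Higbie *et al.*, Phys. Rev. Lett. **95**, 050401 (2005).
16. C. D. Hamley *et al.*, Nat. Phys. **8**, 305 (2012).
17. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001); M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vols. II and IV (Academic, 1975, 1978).
18. R. Seiringer, Commun. Math. Phys. **229**, 491 (2002).
19. L. Lin and I-L. Chern, arXiv:1102.0832.

---

# Supplemental Materials

We first construct the circular states and find their behavior at the core and in the tail. Next we order the angular-momentum sectors and establish the skyrmion phase. Finally we treat spin exchange and the fixed-$L$ problem.

We use elliptic regularity, the maximum principle, Kato's inequality and analytic perturbation theory in their standard forms [17]. Exchanging $m=\pm1$ reverses $\delta$ and preserves $\boldsymbol{\mathcal Q}$, so we take $\delta\ge0$.

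## S1. Circular States and a Ground-State Criterion

Let $U$ be a smooth bounded radial potential. For real amplitudes, the quadratic form of $H_0+U$ in sector $l$ is

$$I_l=\int d^2r\Big\{\tfrac12(X'^2+Y'^2+Z'^2)+\big(\tfrac{r^2}2+U\big)\rho+\frac{l^2Z^2+(n-l)^2(X^2+Y^2)}{2r^2}+q(X^2+Y^2)-2\delta XY-2gYZ\Big\}. \tag{S1}$$

In the variables $(a_+,Z,a_-)$ the only off-diagonal term is $-2\Omega Z(a_++a_-)$. It is negative and connects all three components. By the Perron-Frobenius argument, $e_l[U]$ is simple within the sector, and its eigenfunction is the only one with positive amplitudes.

Replacing $X$ by $|X|$ does not raise $I_l$, so $X\ge0$. If $\delta=0$, the symmetry $X\to-X$ gives $X\equiv0$. If $\delta>0$, the source $\delta Y$ in the equation for $X$ gives $X\not\equiv0$.

The trap embeds the form domain compactly in $L^2\cap L^4$, so $E$ has a minimizer $\Psi_l$ in each sector. Taking moduli and using the maximum principle, we may choose its amplitudes positive. It is therefore the lowest eigenfunction in its sector for $U=c_0\rho_l$, with eigenvalue $\mu=e_l[c_0\rho_l]$.

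For any normalized $\Phi$, expanding the square gives

$$E[\Phi]-E[\Psi_l]=\langle\Phi|H_0+c_0\rho_l-\mu|\Phi\rangle+\frac{c_0}2\int(|\Phi|^2-\rho_l)^2 . \tag{S2}$$

This is the usual convexity argument; compare Ref. [18]. It shows that $\Psi_l$ is unique in its sector, and it yields the following test.

**Criterion.** *If $e_{l'}[c_0\rho_l]>e_l[c_0\rho_l]$ for all $l'\ne l$, then $\Psi_l$ is the unique ground state.*

Uniqueness, compactness and the bounds of Sec. S2 imply that $\rho_l$ depends continuously on $(q,\delta)$ in the supremum norm. Each $e_{l'}[U]$ is Lipschitz in $q$, $\delta$ and $U$. Any finite set of the strict inequalities above is therefore an open condition.

## S2. Core and Tail of the Wave Function

**Core.** Because $\Omega e^{in\phi}$ is smooth, so is $\Psi_l$. A smooth component $f(r)e^{ik\phi}$ has the form $f=r^{|k|}F$, with $F$ a smooth function of $r^2$. The Raman source in the equation for $f$ is nonnegative. Hence $F$ is a nonzero, nonnegative supersolution of a Schrödinger equation in dimension $2|k|+2$, and the strong maximum principle gives $F(0)>0$. Applying this to $Z$ and $a_\pm$ proves the first part of Eq. (7). The argument also applies to the linear eigenfunctions of Sec. S1.

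**Upper bounds on the tail.** Define $B_\lambda=r^{\lambda-1}e^{-r^2/2}$. Direct differentiation gives

$$(h-\lambda)B_\lambda=-\frac{(\lambda-1)^2}{2r^2}B_\lambda,\qquad (h-\lambda)\frac{B_\lambda}{r^2}=-\Big[2+\frac{(\lambda-3)^2}{2r^2}\Big]\frac{B_\lambda}{r^2}. \tag{S3}$$

For functions that vanish at infinity, $h-\lambda$ obeys the maximum principle on $r>R$ once $R^2>2\lambda$.

Let $\Psi$ be any finite-energy stationary state with chemical potential $\mu$. It need not be circular, and we allow $c_2\ne0$ and the perturbations of Result 4. Kato's inequality gives $h|\Psi|\le C(1+|\Psi|^2)|\Psi|$. In two dimensions $H^1\subset L^6$, so the right side is in $L^2$. Local subsolution estimates then show that $\Psi$ is bounded and vanishes at infinity.

It follows that $(h-\Lambda)|\Psi|\le0$ for some constant $\Lambda$. Comparison with the supersolution $B_{\Lambda+1}$ gives $|\Psi|\le CB_{\Lambda+1}$ at large $r$. The Raman, perturbing and nonlinear terms are therefore $O(r^{-N}e^{-r^2/2})$ for every $N$. In particular, each component obeys

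$$|(h-\lambda_m)\psi_m|\le Cr^{-2}B_{\lambda_m},\qquad\lambda_m=\mu-\delta m-qm^2 . \tag{S4}$$

Drop the index $m$, and fix a constant $A$ and an integer $k$. The difference $D=\psi-AB_\lambda e^{ik\phi}$ also satisfies (S4), with some constant $C'$. Put

$$\eta_R=\max_{r=R}|D|/B_\lambda,\qquad K'=C'+(\lambda-1)^2\eta_R/2,\qquad b=B_\lambda\big[\eta_R+K'(R^{-2}-r^{-2})\big].$$

If $R^2\ge(\lambda-1)^2/2$, Eq. (S3) gives $(h-\lambda)b\ge C'r^{-2}B_\lambda$ on $r\ge R$. Kato's inequality and the maximum principle then give $|D|\le b$. Thus, for large $R$,

$$\sup_{r\ge R}\big|\psi/B_\lambda-Ae^{ik\phi}\big|\le\eta_R+K'R^{-2}. \tag{S5}$$

The choice $A=0$ shows that $|\psi_m|\le CB_{\lambda_m}$. All constants so far are uniform when the parameters, $A$, $\mu$ and the $H^1$ norm stay bounded.

For a circular component $fe^{ik\phi}$, choose $A=f(R)/B_\lambda(R)$, so that $\eta_R=0$. Equation (S5) then shows that $f/B_\lambda$ is Cauchy as $r\to\infty$, so it has a finite limit.

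**Lower bound on the tail.** Let $f>0$ be radial and decaying. Suppose that $(h+V-\lambda)f\ge0$, with $0\le V\le C/r^2$ at large $r$. By (S3), $B_\lambda(1+C/r^2)$ is a subsolution for $r^2\ge C$. Comparison gives

$$f\ge cB_\lambda\quad\text{at large }r,\qquad c>0. \tag{S6}$$

This applies to $Z$ and $a_\pm$, with $V=k^2/2r^2+c_0\rho$. Consequently

$$Z\sim A_0B_\mu,\qquad a_\pm\sim A_\pm B_{\mu-q\mp\delta},\qquad A_0,A_\pm>0 . \tag{S7}$$

This proves the second part of Eq. (7), and with it Result 1.

## S3. Ordering of the Angular-Momentum Sectors

We compare sectors by rearranging the amplitudes at fixed $\rho$. Density-preserving redistribution was used for spin-1 condensates by Lin and Chern [19]; the rearrangements below are different and also act between OAM sectors. Since $\rho$ is unchanged, statements (i)–(iii) hold both for $e_l[U]$ with any $U$ and for the nonlinear energies $E[\Psi_l]$. We repeatedly use the fact that replacing two functions by their maximum and minimum preserves the sum of their squared derivatives.

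**(i) $e_l>e_0$ for $l<0$, and $e_l>e_n$ for $l>n$.**

Both centrifugal coefficients in (S1) are larger than in the comparison sector.

**(ii) If $q\ge\delta$, $q>0$ and $l>n/2$, then $e_{n-l}<e_l$.**

Write the minimizer as $(X,Y)=u(\sin\alpha,\cos\alpha)$, with $0\le\alpha<\pi/4$. The kinetic density is $\frac12(u'^2+u^2\alpha'^2+Z'^2)$. The Zeeman density is $u^2(q-\delta\sin2\alpha)>0$, and the Raman density is $-2guZ\cos\alpha$.

Use $\tilde u=\min(u,Z)$ and $\tilde Z=\max(u,Z)$, with the same $\alpha$, as a trial state in sector $n-l$. The Raman term is unchanged. The kinetic and Zeeman terms do not increase, because $\tilde u\le u$. The centrifugal term does not increase, because the larger amplitude now carries the smaller coefficient. Near the origin $u>Z$ by the core law, so the Zeeman term decreases strictly.

**(iii) If $q\le0$, $(q,\delta)\ne(0,0)$ and $l<n/2$, then $e_{n-l}<e_l$.**

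Keep $X$, and use $\tilde Y=\max(Y,Z)$ and $\tilde Z=\min(Y,Z)$ in sector $n-l$. The kinetic and Raman terms are unchanged. The terms $qY^2$ and $-2\delta XY$ do not increase, and neither does the centrifugal term. If $q<0$, the term $qY^2$ decreases strictly, since $Z>Y$ near the origin. If $\delta>0$, the centrifugal energy of $X\not\equiv0$ decreases strictly.

Statements (ii) and (iii), together with Result 1, prove Result 2(c).

**(iv) If $\delta=0$, $q\ge0$ and $l<n/2$, then $Z>Y$ for all $r>0$.**

Here $X=0$. The potential for $Y$ exceeds that for $Z$ by $\Delta=q+n(n-2l)/2r^2>0$. If $Y>Z$ somewhere, exchanging the two amplitudes on that set would lower $I_l$. Hence $Z\ge Y$. Subtracting the two radial equations gives

$$\Big(h+\frac{l^2}{2r^2}+U+g-e_l\Big)(Z-Y)=\Delta\,Y>0, \tag{S8}$$

and the strong maximum principle gives $Z>Y$.

At $\delta=0$, the exchange $Y\leftrightarrow Z$ maps $(l,q)$ to $(n-l,-q)$, up to a constant energy shift. This gives the mirror statement for $q\le0$ and $l>n/2$. Combining both with (ii), (iii) and Eq. (8) proves Result 2(b).

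Now set $q=\delta=0$ and $U=c_0\rho_l$. Applying (S6) to (S8) gives $Z-Y\ge cB_\mu$. With (S7) this yields $0<t(\infty)<1$. Equation (6) and the mirror symmetry then prove Result 2(a).

**(v) If $q\ge\delta$, $n\ge2$ and $\sup r^2g<G_n$, then $e_l>e_0$ for $0<l<n$ and every $U$.**

By (ii), or by the exchange symmetry when $q=\delta=0$, it suffices to treat $1\le l\le n/2$. Write $u=\sqrt\rho\sin\vartheta$ and $Z=\sqrt\rho\cos\vartheta$. The centrifugal and Raman densities add up to $\rho P_l/r^2$, where

$$P_l(\vartheta,G)=\tfrac12\big[l^2\cos^2\vartheta+(n-l)^2\sin^2\vartheta\big]-G\sin2\vartheta,\qquad G=r^2g\cos\alpha\in[0,G_n).$$

With $j=(n/2-l)^2$, the minimum over the angle is

$$\min_\vartheta P_l=\frac{n^2}8+\frac j2-\sqrt{\frac{n^2j}4+G^2}.$$

This is convex in $j$. At $G=G_n$ it equals $-(n-1)/4$ for both $l=0$ and $l=1$, because

$$n^4+16G_n^2=(n^2+n-1)^2,\qquad n^2(n-2)^2+16G_n^2=(n^2-n+1)^2 .$$

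By convexity it is at least $-(n-1)/4$ for $1\le l\le n/2$.

Let $\vartheta_c$ minimize $P_0(\cdot,G_n)$. Explicitly,

$$\tan^2\vartheta_c=\frac{n-1}{(n+1)(2n-1)}<\frac1{2n-1}.$$

Use $\tilde\vartheta=\min(\vartheta,\vartheta_c)$, with the same $\rho$ and $\alpha$, as a trial state in sector 0. The kinetic and Zeeman terms do not increase. It remains to show that $P_0(\tilde\vartheta,G)<P_l(\vartheta,G)$.

- If $\vartheta\le\vartheta_c$, then $P_l-P_0=\frac l2[\,l\cos^2\vartheta-(2n-l)\sin^2\vartheta\,]>0$.
- If $\vartheta>\vartheta_c$, the difference $P_l(\vartheta,G)-P_0(\vartheta_c,G)$ is affine in $G$. It is positive at $G=0$, since $P_l(\vartheta,0)\ge P_l(\vartheta_c,0)>P_0(\vartheta_c,0)$. It is nonnegative at $G=G_n$, by the bound on $\min_\vartheta P_l$. It is therefore positive for $0\le G<G_n$.

This proves (v). In particular, (10) implies (9).

## S4. The Skyrmion Phase

By (i), the criterion of Sec. S1 needs to be checked only for $0\le l'\le n$.

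**Small detuning.** Let $U_0$ be the potential $c_0\rho_0$ at $q=\delta=0$. For $U$ uniformly close to $U_0$, the eigenvalues $e_0[U]$ and $e_n[U]$ are simple and uniformly isolated in their sectors. They are therefore analytic in small $(q,\delta)$, with uniform bounds.

At $q=\delta=0$ the exchange symmetry makes them equal. Their $\delta$ derivatives vanish there, because $X=0$. Their $q$ derivatives are $\sigma_U$ and $1-\sigma_U$, where $\sigma_U=\int Y^2$ is evaluated in sector 0. Thus

$$e_n[U]-e_0[U]=(1-2\sigma_U)\,q+O(q^2+\delta^2). \tag{S9}$$

By (iv), $\sigma_{U_0}<1/2$, and $\sigma_U$ is continuous in $U$. So (S9) is positive in the region (11), for suitable $K$ and $\delta_0$.

The self-consistent potential $c_0\rho_0$ tends uniformly to $U_0$ as $(q,\delta)\to0$, so it is an admissible $U$. The sectors $0<l<n$ stay above $e_0$ by (9) and continuity. The criterion and Eq. (8) now prove Result 3(a).

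**Arbitrary detuning.** Assume (10) and $q\ge\delta>0$. Statements (ii) and (v) give $e_l[U]>e_0[U]$ for $1\le l\le n$ and every $U$, in particular for $U=c_0\rho_0$. These finitely many strict inequalities persist for $q$ slightly below $\delta$. This proves Result 3(b).

**Strong fields.** Multiply $(\Omega,\delta,q)$ by $s$. Let $sM(r)$ be the matrix formed by the last three terms of (S1). The lowest eigenvalue of $M$ decreases strictly with $g$. It therefore attains its minimum $m_*$ only at the radius $r_*$ where $g=g_*$. There it is simple, and its eigenvector has $X^2+Y^2=\sigma$.

A narrow, $s$-independent trial function near $r_*$ shows that $E[\Psi_{l_*}]\le sm_*+o(s)$. Since also $E\ge sm_*+\frac{c_0}2\int\rho^2$, the chemical potential obeys

$$\mu=E+\frac{c_0}2\int\rho^2\le sm_*+o(s).$$

Set $U=c_0\rho_{l_*}\ge0$. Suppose that $e_l[U]\le\mu$ along a sequence $s\to\infty$, for some $l\ne l_*$ in $[0,n]$. The normalized radial eigenfunction $f$ then has $\langle M-m_*\rangle\to0$. So $f$ concentrates at $r_*$, with spin weight tending to $\sigma$.

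Let $\chi$ be a fixed smooth cutoff, equal to 1 near $r_*$ and compactly supported in $r>0$. Then $\|\chi f\|\to1$, and

$$I_l[\chi f]=e_l\|\chi f\|^2+\tfrac12\int\chi'^2|f|^2=e_l\|\chi f\|^2+o(1),$$

$$I_{l_*}[\chi f]-I_l[\chi f]\to\frac{(l_*-n\sigma)^2-(l-n\sigma)^2}{2r_*^2}<0 .$$

Hence $\mu=e_{l_*}<e_l$ for large $s$, a contradiction. The criterion therefore applies to $\Psi_{l_*}$.

The weight $\sigma$ decreases strictly from 1 to 0 as $q$ increases. For odd $n$, we have $l_*<n/2$ exactly when $\sigma<1/2$. At $\sigma=1/2$ the eigenvector is proportional to $(X,Y,Z)=(\sin\alpha_*,\cos\alpha_*,1)$. For $\delta>0$, its three eigenvalue equations reduce to $g_*\sin\alpha_*=\delta\cos2\alpha_*$ and $q=\delta\sin2\alpha_*$. With Result 1 this gives Eq. (12) and completes Result 3(c).

## S5. Spin Exchange and Broken Symmetry

Consider any sequence of perturbed problems that converges to the point in Result 4. The Gagliardo-Nirenberg inequality $\int\rho^2\le C\int|\nabla\Psi|^2$ controls a small $c_2$ of either sign. Ground states $\Psi^{(j)}$ therefore exist and are bounded in the form domain.

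By compactness, each subsequence has a further subsequence that converges to a ground state of the limiting problem. That ground state is $\Psi_0$. After fixing phases, $\Psi^{(j)}\to\Psi_0$ and $\mu_j\to\mu$. Elliptic regularity makes the convergence locally uniform.

Apply (S5) to $\psi^{(j)}_{-1}$, with $k=-n$ and with the amplitude $A_->0$ of $\Psi_0$ from (S7). First choose $R$ so large that the right side of (S5) is below $A_-/4$ for $\Psi_0$. The constants are uniform in $j$, and the states converge on the circle $r=R$. So for all large $j$,

$$|\psi_{-1}^{(j)}|\ge\tfrac12A_-B_{\lambda^{(j)}_{-1}}\qquad(r\ge R).$$

The other components obey $|\psi^{(j)}_m|\le CB_{\lambda_m^{(j)}}$. Hence

$$\frac{|\psi_0^{(j)}|+|\psi_1^{(j)}|}{|\psi_{-1}^{(j)}|}\le Cr^{-\gamma}\qquad(r\ge R),$$

where $\gamma=(\delta-q)/2>0$ is evaluated at the limiting point and $C$ is independent of $j$. It follows that $\boldsymbol{\mathcal Q}^{(j)}\to(0,0,-1/2)$ at infinity, uniformly in $\phi$ and in $j$.

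On any fixed disk, $\Psi_0$ has $\rho>0$ and $|\boldsymbol{\mathcal Q}|\ge1/2$. This includes the origin, since $Z(0)>0$. Therefore $\boldsymbol{\mathcal Q}^{(j)}$ has no zeros for large $j$, and $\hat{\boldsymbol{\mathcal Q}}^{(j)}$ converges uniformly on the compactified plane to the texture of $\Psi_0$. Uniformly close maps of the sphere have equal degree. As the sequence was arbitrary, Result 4 follows.

## S6. Skyrmions at Fixed Angular Momentum

When $\langle L\rangle=0$, we may add $\omega L$ to the operator in (S2) without changing its expectation value. It is thus enough to find $\omega$ such that

$$e_l[c_0\rho_0]+\omega l>e_0[c_0\rho_0]\qquad\text{for all }l\ne0 . \tag{S10}$$

In both cases below $q<\delta$, so Eq. (8) gives $\mathcal W=n$.

**Explicit region.** Put $\tilde q=q-\delta$. The Raman term is bounded below by $-g_1-\kappa r^2$, and the Zeeman term by $\tilde qS_z^2$. Dropping $c_0\rho_0\ge0$ leaves oscillators of frequency $\nu$, so

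$$e_l\ge-g_1+\min\{\nu(1+|l|),\ \tilde q+\nu(1+|l-n|)\}.$$

The trial state $Z=\pi^{-1/2}e^{-r^2/2}$, $X=Y=0$ gives $e_0\le1+c_0/\pi$.

Choose $\omega=(\nu-\tilde q)/(n+1)$, which lies in $(0,\nu)$ under (13). For $l\neq0$ we have $\nu|l|+\omega l\ge\nu-\omega$ and $\tilde q+\nu|l-n|+\omega l\ge\tilde q+n\omega$. The two lower bounds are equal, and so

$$e_l+\omega l-e_0\ge\frac{n\nu+\tilde q}{n+1}-\Big(1-\nu+g_1+\frac{c_0}\pi\Big)>0 .$$

This proves Result 5(a).

**Arbitrary radius.** Take $\omega=1$ and put $\eta=q+n$. Then $H_0+L$ is the Landau operator $h-i\partial_\phi$, plus $\eta S_z^2$ and the Raman term. The Landau operator has levels $1,3,5,\dots$, and the perturbation has norm $O(\Omega_0)$. First-order degenerate perturbation theory is therefore accurate to $O(\Omega_0^2)$, uniformly in $l$.

The lowest level is spanned by $\varphi_ke^{-ik\phi}$, where $\varphi_k=r^ke^{-r^2/2}/\sqrt{\pi k!}$ and $k\ge0$. In sector $l=-k$, the Raman term mixes $Z=\varphi_k$ with $Y=\varphi_{k+n}$. The matrix element has magnitude

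$$\gamma_k=\int g\,\varphi_k\varphi_{k+n}\,d^2r\;\propto\;\Omega_0\,\frac{\sqrt{(k+n)!/k!}}{(1+2/w^2)^{k}} .$$

The three types of sector behave as follows.

- For $l=-k\le0$, the lowest first-order shift is $\eta/2-\sqrt{\eta^2/4+\gamma_k^2}$, which is less than $\eta$.
- For $1\le l\le n$, the shift is $\eta$.
- For $l>n$, the sector contains no state of the lowest level.

The hypothesis on $w$ gives $\gamma_{k+1}/\gamma_k\le\sqrt{n+1}/(1+2/w^2)<1$. Sector 0 therefore lies below all the others by at least $c\,\Omega_0$, with $c>0$, once $\Omega_0$ is small. This proves (S10).

As $\Omega_0\to0$, the eigenfunction converges in $L^2$ to a state with $(Y,Z)\propto(\beta\varphi_n,\varphi_0)$, where

$$\beta=\frac{\sqrt{\eta^2/4+\gamma_0^2}-\eta/2}{\gamma_0}.$$

Its texture is $t=\beta r^n/\sqrt{n!}$. As $\eta/\Omega_0$ runs over the real line, $\beta$ takes every positive value. This proves Result 5(b).
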